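\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}

\def\m{\mathcal M}
\def\y{\mathcal Y}
\def\ssym{\mathfrak S\mathit{Sym}}
\def\msym{\mathcal M\mathit{Sym}}
\def\ysym{\mathcal Y\mathit{Sym}}
\def\brho{\boldsymbol\rho}
\def\Hilb{\mathrm{Hilb}_q}

\title[The coaction on bi-leveled trees]{The Coaction on Bi-leveled Trees,\\ Without Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vertices of the multiplihedra span a Hopf module $\msym$ over the
Loday--Ronco Hopf algebra $\ysym$. Forcey, Lauve, and Sottile showed that, in
the monomial basis, its coaction cuts a tree along the right branch. We give a
short, self-contained proof. Each bi-leveled tree is recorded as a set of pairs
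of nodes, with its circles on the diagonal. The weak order then becomes reverse
inclusion, splitting becomes restriction, and grafting becomes union, and the
formula follows by exchanging two sums. No permutations, interval retracts, or
identities between M\"obius functions are needed.
\end{abstract}

\maketitle

\section*{Introduction}

Many coalgebras in combinatorics have a basis indexed by a poset, and a
coproduct that becomes much sparser after M\"obius inversion. Aguiar and Sottile
found this for the Hopf algebra $\ssym$ of permutations \cite{AS05} and for the
Hopf algebra $\ysym$ of planar binary trees \cite{AS06}. Between permutations
and trees lie the bi-leveled trees, whose span $\msym$ is a comodule over
$\ysym$. The main theorem of Forcey, Lauve, and Sottile \cite{FLS09} says that
the same happens there. We prove it using only the two maps
\[
  \m_n \quad
  \underset{\text{graft}}{\overset{\text{split}}{\rightleftarrows}}
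  \quad \m_p\times\y_{n-p}
\]
that appear in its statement.

\subsection*{The known route}
The argument sketched in \cite{FLS09}, and developed in \cite{FLS10}, transports
the formula from $\ssym$ along a surjection $\beta$ from permutations to
bi-leveled trees. That map is not part of a Galois connection. One therefore
shows that its fibers are intervals, constructs an order-preserving section, and
proves a M\"obius function identity for such \emph{interval retracts} by
counting chains. This expresses each monomial basis element of $\msym$ as the
image of a sum over a fiber, to which the coproduct formula of \cite{AS05} is
applied.

\subsection*{A shorter route}
All of these steps can be omitted, because splitting and grafting are themselves
a Galois connection. Once the trees are suitably encoded, this says only that a
set contains a union exactly when it contains both parts. We fix notation in
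Section~\ref{sec: data}, state the results in Section~\ref{sec: msym}, and prove
them from the definitions in Section~\ref{sec: proof}. Section~\ref{sec: more}
runs the same proof in two neighboring settings.

Several of the ideas are borrowed. Deducing a coproduct formula from the way
splitting and grafting interact with an order is the method of \cite{AS05} for
permutations. It was abstracted, for comonoids and coalgebras, by Sanchez
\cite{San20} and by Bergeron, Gonz\'alez D'Le\'on, Li, Pang, and Vargas
\cite[Section~3]{BGLPV}. For trees without circles, its dual form is familiar
from the interval product of Loday and Ronco \cite{LR02} and the multiplicative
bases of Hivert, Novelli, and Thibon \cite{HNT05}. The description of the Tamari
order that we use is a form of the bracketing criterion of Huang and Tamari
\cite{HT72}, and trees are treated as binary relations by Pilaud and Pons
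\cite{PP18}. What we add is the observation that the method applies directly to
the comodule $\msym$, together with an encoding of the circles that makes the
verification immediate. None of the results just cited is assumed below.

\section{Combinatorial preliminaries}\label{sec: data}

\subsection{Planar binary trees}

Let $\y_n$ be the set of planar binary trees with $n$ internal nodes, called
simply \emph{nodes}. The \emph{trivial} tree has one leaf and no nodes. Every
other tree is $u\vee v$, a root with left subtree $u$ and right subtree $v$.
Number the nodes $1,\dotsc,n$ and the leaves $0,\dotsc,n$ from left to right.
The \emph{right branch} is the path from the root to leaf $n$, and the
\emph{left branch} is the path to leaf $0$. The \emph{Tamari order} on $\y_n$ is
generated by the rotations
\[
  (u\vee v)\vee w \ <\ u\vee(v\vee w),
\]
performed on any subtree.

\emph{Splitting} $t\in\y_n$ along the path from leaf $p$ to the root gives a
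pair $(t_0,t_1)\in\y_p\times\y_{n-p}$. Recursively, the trivial tree splits into
two trivial trees, and $u\vee v$ splits into $(u_0,\,u_1\vee v)$ or
$(u\vee v_0,\,v_1)$ according as the chosen leaf lies in $u$ or in $v$. The
first $p$ nodes go to $t_0$ and the others to $t_1$. In both cases of the
recursion, the root remains an ancestor of all other nodes in its piece, and
nodes of $u$ remain unrelated to nodes of $v$. So, by induction,
\begin{equation}\label{eq: ancestry}
  \text{the ancestor relations of $t_0$ and $t_1$ are restrictions of that of $t$.}
\end{equation}
In the other direction, the \emph{grafting} $r\backslash s$ attaches the root of
$s$ to the rightmost leaf of $r$.

\subsection{Bi-leveled trees}

For $n\geq1$, a \emph{bi-leveled tree} $b\in\m_n$ consists of a tree
$\phi(b)\in\y_n$ and a set $C_b$ of \emph{circled} nodes. Node $1$ is circled,
no child of node $1$ is circled, and every ancestor of a circled node is
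circled. The \emph{weak order} on $\m_n$ is defined by
\[
  b\leq b' \quad\Longleftrightarrow\quad
  \phi(b)\leq\phi(b') \ \text{ and }\ C_b\supseteq C_{b'}.
\]

Split $b$ at a leaf $p\geq1$. Let $b_0^p$ be the left piece with its circles
kept, and let $b_1^p$ be the right piece with its circles erased. Then
$b_0^p\in\m_p$ by \eqref{eq: ancestry}, and $b_1^p\in\y_{n-p}$. For $c\in\m_p$
and $s\in\y_{n-p}$, the bi-leveled tree $c\backslash s\in\m_n$ is
$\phi(c)\backslash s$ with exactly the circles of $c$.

\section{The comodule $\msym$}\label{sec: msym}

\subsection{The coaction and two bases}

Over a field $k$, let $\ysym$ and $\msym$ have bases $\{F_t\}$ indexed by
$\bigcup_{n\geq0}\y_n$ and $\bigcup_{n\geq1}\m_n$, respectively. The trivial
tree indexes $1\in\ysym$. The coaction
$\brho\colon\msym\to\msym\otimes\ysym$ of \cite[Section~2.2]{FLS09} is
\begin{equation}\label{eq: coaction}
  \brho(F_b)\ =\ \sum_{p=1}^{n} F_{b_0^p}\otimes F_{b_1^p}
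  \qquad (b\in\m_n).
\end{equation}
In either space, the \emph{monomial basis} is
$M_x=\sum_{y\geq x}\mu(x,y)F_y$, where $\mu$ is the M\"obius function of $\y_n$
or of $\m_n$. Equivalently, it is the basis determined by
\begin{equation}\label{eq: F in M}
  F_x\ =\ \sum_{y\geq x} M_y\,.
\end{equation}

\subsection{Main results}

These are the statements of \cite[Section~2.3]{FLS09}.

\begin{theo}[Forcey--Lauve--Sottile]\label{thm: main}
Every bi-leveled tree $t$ satisfies
\[
  \brho(M_t)\ =\ \sum_{t=c\backslash s} M_c\otimes M_s\,,
\]
where $c$ ranges over bi-leveled trees and $s$ over planar binary trees,
including the trivial one.
\end{theo}

Let $\mathcal T$ be the set of bi-leveled trees in which every node on the right
branch is circled, and put $\mathcal T_n=\mathcal T\cap\m_n$.

\begin{coro}[Forcey--Lauve--Sottile]\label{cor: coinvariants}
The elements $M_t$ with $t\in\mathcal T$ form a basis of the space of
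coinvariants $\msym^{\mathrm{co}}=\{x\mid\brho(x)=x\otimes1\}$. Moreover, the
Hilbert series satisfy
\[
  \frac{\Hilb(\msym)}{\Hilb(\ysym)}\ =\ \sum_{n\geq1}|\mathcal T_n|\,q^n .
\]
\end{coro}

\section{Proof of the main results}\label{sec: proof}

\subsection{Trees as sets of pairs}

For $t\in\y_n$ and $b\in\m_n$, put
\begin{align*}
  D(t) &\ =\ \{(i,j) \mid i<j \text{ and node $j$ is an ancestor of node $i$}\},\\
  D(b) &\ =\ D(\phi(b))\ \cup\ \{(i,i)\mid i\in C_b\}.
\end{align*}

\begin{exam}
Let $b\in\m_4$ have root $3$ with children $1$ and $4$, let node $2$ be the
right child of node $1$, and circle nodes $1$ and $3$. Then
$D(b)=\{(1,1),(1,3),(2,3),(3,3)\}$. Splitting at leaf $2$ gives
$D(b_0^2)=\{(1,1)\}$ and $D(b_1^2)=\emptyset$.
\end{exam}

\begin{lemm}\label{lem: order}
In both $\y_n$ and $\m_n$, we have $x\leq y$ if and only if
$D(x)\supseteq D(y)$.
\end{lemm}

\begin{proof}
The circles are recorded on the diagonal and the tree off it, so the claim for
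$\m_n$ follows from the claim for $\y_n$. The latter is classical \cite{HT72};
here is a proof.

Let $L_j(t)=\{i\mid(i,j)\in D(t)\}$ be the set of nodes in the left subtree of
$j$. It is empty or an interval ending at $j-1$. If $i$ is the left child of
$j$, then the rotation at $j$ shrinks $L_j$ from $L_i\cup[i,j-1]$ to
$[i+1,j-1]$ and changes none of the other sets. Hence $t\leq t'$ implies
$D(t)\supseteq D(t')$.

Conversely, suppose $D(t)\supseteq D(t')$, and induct on $|D(t)|$. If the two
sets are equal, then $t=t'$: the root is the largest $j$ with $L_j=[1,j-1]$, and
its two subtrees are recovered in the same way. Otherwise, take the least $j$
with $L_j(t)\supsetneq L_j(t')$, and let $i$ be the left child of $j$ in $t$. If
$L_j(t')$ contained $i$, it would contain $[i,j-1]$ and $L_i(t')=L_i(t)$, and
thus all of $L_j(t)$. So $L_j(t')\subseteq[i+1,j-1]$. Rotating $t$ at $j$
therefore gives a tree $t''>t$ with $D(t)\supsetneq D(t'')\supseteq D(t')$, and
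$t''\leq t'$ by induction.
\end{proof}

\subsection{Splitting against grafting}

\begin{lemm}\label{lem: adjoint}
Let $1\leq p\leq n$. For $b\in\m_n$, $c\in\m_p$, and $s\in\y_{n-p}$,
\[
  b\leq c\backslash s \quad\Longleftrightarrow\quad
  b_0^p\leq c \ \text{ and }\ b_1^p\leq s .
\]
\end{lemm}

\begin{proof}
Number the nodes of $s$ and of $b_1^p$ by $p+1,\dotsc,n$. In $c\backslash s$, no
node of $s$ is circled or is an ancestor of a node of $c$, so
\[
  D(c\backslash s)\ =\ D(c)\cup D(s).
\]
Pairs $(i,j)$ in $D(c)$ have $j\leq p$, and those in $D(s)$ have $p<i<j$. By
\eqref{eq: ancestry}, the pairs of these two kinds in $D(b)$ form exactly
$D(b_0^p)$ and $D(b_1^p)$. Thus $D(b)\supseteq D(c\backslash s)$ if and only if
$D(b_0^p)\supseteq D(c)$ and $D(b_1^p)\supseteq D(s)$. Now apply
Lemma~\ref{lem: order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Define a linear map $\brho'$ by
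$\brho'(M_t)=\sum_{t=c\backslash s}M_c\otimes M_s$. For $b\in\m_n$, use
\eqref{eq: F in M}, then Lemma~\ref{lem: adjoint}, then \eqref{eq: F in M}
again:
\begin{align*}
  \brho'(F_b)
  &\ =\ \sum_{t\geq b}\ \sum_{t=c\backslash s} M_c\otimes M_s
   \ =\ \sum_{p=1}^n\
        \sum_{\substack{c\in\m_p,\ s\in\y_{n-p}\\ c\backslash s\,\geq\, b}}
        M_c\otimes M_s\\
  &\ =\ \sum_{p=1}^n
        \Bigl(\sum_{c\geq b_0^p}M_c\Bigr)\otimes\Bigl(\sum_{s\geq b_1^p}M_s\Bigr)
   \ =\ \sum_{p=1}^n F_{b_0^p}\otimes F_{b_1^p}\,.
\end{align*}
By \eqref{eq: coaction}, $\brho'=\brho$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: coinvariants}]
The decompositions $t=c\backslash s$ with $s$ nontrivial correspond to the
uncircled nodes on the right branch of $t$. Indeed, the root of $s$ is such a
node. Conversely, the subtree rooted at such a node has no circles, so it misses
node $1$, and removing it leaves a bi-leveled tree.

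By Theorem~\ref{thm: main}, $\brho(M_t)-M_t\otimes1$ is therefore zero for
$t\in\mathcal T$, and is a nonempty sum of distinct basis tensors
$M_c\otimes M_s$ for $t\notin\mathcal T$. As $(c,s)$ determines $t$, these
nonempty sums have no terms in common, so they are linearly independent. This
gives the basis of coinvariants.

Finally, each $t$ is uniquely $c\backslash s$ with $c\in\mathcal T$: one must
cut off the subtree at the uncircled node of the right branch nearest the root,
or cut off nothing if there is no such node. This gives the identity of Hilbert
series.
\end{proof}

\section{More families of trees and splittings}\label{sec: more}

\subsection{Trees without circles}

The coproduct of $\ysym$ is $\Delta(F_t)=\sum F_{t_0}\otimes F_{t_1}$, summed
over the splittings at all leaves $0\leq p\leq n$. With no circles present, the
proofs of Lemma~\ref{lem: adjoint} and Theorem~\ref{thm: main} apply unchanged
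to this range of $p$. They give the formula
\[
  \Delta(M_t)\ =\ \sum_{t=r\backslash s}M_r\otimes M_s
\]
of \cite[Theorem~5.1]{AS06}. For $c\in\mathcal T$, the decompositions of
$c\backslash s$ are exactly $(c\backslash s')\backslash s''$ with
$s=s'\backslash s''$. Hence $M_c\otimes M_s\mapsto M_{c\backslash s}$ is an
isomorphism of comodules $\msym^{\mathrm{co}}\otimes\ysym\to\msym$.

\subsection{Splitting at the leftmost leaf}

One may also adjoin an element $1$ of degree zero to $\msym$ and allow $p=0$ in
\eqref{eq: coaction}, which adds the term $1\otimes F_{\phi(b)}$ (compare
\cite{FLS10}). For $s\in\y_n$ with $n\geq1$, let $s^\circ\in\m_n$ be $s$ with
exactly the nodes of its left branch circled. The missing case of
Lemma~\ref{lem: adjoint} is
\[
  b\leq s^\circ \quad\Longleftrightarrow\quad \phi(b)\leq s .
\]
The forward implication holds by definition. For the converse, a circled node
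$j>1$ of $s^\circ$ has $(1,j)\in D(s)\subseteq D(\phi(b))$, so it is an ancestor
of node $1$ in $b$ and is circled there too. Consequently,
\[
  1\otimes F_{\phi(b)}\ =\ \sum_{s\,:\,s^\circ\geq b}1\otimes M_s\,.
\]
By \eqref{eq: F in M}, the formula of Theorem~\ref{thm: main} thus acquires the
single extra term $1\otimes M_s$ when $t=s^\circ$, and is unchanged for all
other $t$.

\end{document}
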